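\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Sbar}{\overline{\calS(\Sigma,G)}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Rational surfaces and flat $ADE$ bundles]{Rational surfaces and flat $ADE$ bundles on an elliptic curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
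Leung and Zhang extended the correspondence between del Pezzo surfaces and flat $E_n$ bundles on an elliptic curve to all simply laced groups. We give a short proof which treats the types $A$, $D$, $E$, and the interior and boundary of the moduli space, by one argument. Its main step is a change of plane model given by a conic. We also correct the openness assertion of the theorem in rank at least $9$.
\end{abstract}

\maketitle

\section*{Introduction}

On a del Pezzo surface of degree $9-n$, the divisor classes of square $-2$ orthogonal to the canonical class form a root system $E_n$. Restricting them to a smooth anti-canonical curve $\Sigma$ produces a flat bundle. By work of Donagi \cite{Donagi} and Friedman--Morgan--Witten \cite{FMW1,FMW2}, this matches the moduli of surfaces containing $\Sigma$ with the moduli of flat $E_n$ bundles on $\Sigma$. Leung and Zhang \cite[Theorem 1]{LZ} extended the correspondence to every simple, compact, simply connected and simply laced group $G$; see also the account in \cite{DW}. This paper gives a short proof of their theorem.

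In Section 1 we obtain the three types from one lattice, by deleting one of the three ends of a $T$-shaped diagram. We then show that a simple reflection either leaves the restriction to $\Sigma$ unchanged or gives another plane model of the same surface. In Section 2 we recall the moduli space $\calM_\Sigma^G$ of flat bundles and define the restriction map. In Section 3 we write down its inverse.

We first specify the moduli problem. Let $G$ have type $A_r$ $(r\ge1)$, $D_r$ $(r\ge3)$ or $E_r$ $(4\le r\le8)$, where $E_4=A_4$ and $E_5=D_5$. If $G$ has two names, choose either. Fix a complex elliptic curve $\Sigma$ with origin $0$, and a point $\tau\in\Pic^0(\Sigma)$ of order $3$. A \emph{weak $ADE$ surface} for $G$ consists of
\begin{itemize}
\item a smooth projective rational surface $S$ of Picard number $r+2$,
\item an embedding of $\Sigma$ in $S$ as an anti-canonical curve, and
\item the class $C$ of a smooth rational curve, with $C^2=1,0,-1$ in types $A,D,E$ respectively,
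\end{itemize}
normalized by the equations
\begin{equation}\label{norm}
x|_\Sigma=(-K_S\cdot x)\,(0)+(C\cdot x)\,\tau\qquad\text{for }x=K_S\text{ and }x=C.
\end{equation}
Isomorphisms preserve $C$ and are the identity on $\Sigma$. Remark~\ref{conventions} explains why such conventions are needed. Consider the sets of isomorphism classes
$$\calS(\Sigma,G)\subset\calS'(\Sigma,G)\subset\Sbar .$$
The largest consists of all weak $ADE$ surfaces. The smallest consists of the \emph{$ADE$ surfaces} of \cite{LZ}, on which all smooth rational curves have square at least $-1$. (The further condition in \cite{LZ}, that $\langle K_S,C\rangle^\perp$ be a root lattice, turns out to be automatic.) For the middle set we exclude only $(-2)$ curves orthogonal to $C$.

\begin{theorem}\label{main}
Restriction to $\Sigma$ defines a map $\phi:\Sbar\to\calM_\Sigma^G$ with the following properties.

{\rm(i)} It embeds $\calS(\Sigma,G)$ as a dense subset, which is Zariski open if $r\le8$. In every rank it embeds $\calS'(\Sigma,G)$ as a Zariski open dense subset, namely the complement of the discriminant.

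{\rm(ii)} $\Sbar$ is a coarse moduli space and $\phi$ is an isomorphism. Thus $\Sbar$ is a projective compactification of $\calS(\Sigma,G)$ and of $\calS'(\Sigma,G)$.

{\rm(iii)} Every surface in $\Sbar$ has a $G$-configuration, and its smooth rational curves have square at least $-2$. In type $E_r$, let $X$ be the surface of degree $9-r$ obtained by contracting $C$. The $(-2)$ curves of $X$ form $ADE$ diagrams, and its anti-canonical model has at worst $ADE$ singularities.
\end{theorem}

In \cite{LZ}, $\calS(\Sigma,G)$ is asserted to be open in every rank. This is false for $r\ge9$ (Proposition~\ref{notopen}), so the bound in (i) cannot be removed. The second sentence of (i) restores openness in all ranks. It also answers, for $\calS'(\Sigma,G)$, the question about the discriminant in \cite[Remark 28]{LZ}. The compactification in \cite{LZ} is formed by identifying boundary surfaces which give the same bundle. By (ii), such surfaces are already isomorphic.

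The ingredients have a history. Reconstructing a blow-up from its restriction to a cubic, and acting on it by Cremona transformations, are methods of Looijenga \cite{Loo81}, Harbourne \cite{Har} and McMullen \cite{McM}. The closest earlier form of Lemma~\ref{key} is the statement in Rains \cite[\S3]{Rains1} that reflection in an ineffective simple root gives another blow-down structure. The family used in Section 3 appears for $E_8$ in \cite[\S5.2]{Rains2}. In type $E$, Lemma~\ref{lattice}(ii) and the normalized period in the weight lattice are in Friedman--Morgan \cite[\S\S1, 4]{FM}, the latter following \cite{FMW1}. We prove the versions that we need.

The simplification is that these two short lemmas suffice. The argument of \cite{LZ} enumerates exceptional systems type by type, uses the theory of del Pezzo surfaces to represent them by curves, and solves three systems of equations on $\Sigma$. None of this is needed here. Nor do we need the Torelli theorem for anti-canonical pairs, with its conditions on ample cones and $(-2)$ curves \cite[Theorem 1.13]{FG}, or the theorem connecting blow-down structures by chains of reflections \cite[Theorem 3.4]{Rains1}. Apart from the standard description of $\calM_\Sigma^G$, we quote only textbook facts.

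\begin{notation}
We put $m=r+1$. The group $\Pic(\Sigma)$ is written additively, and a class of degree one is identified with a point of $\Sigma$. A $(-k)$ curve is a smooth rational curve of square $-k$. For a vector $\alpha$ of square $-2$, we put $s_\alpha(x)=x+(x\cdot\alpha)\alpha$.
\end{notation}

\section{Surfaces of $ADE$-type and their configurations}

\subsection{}
Let $L$ be the lattice with orthogonal basis $h,l_1,\dots,l_m$, where $h^2=1$ and $l_i^2=-1$. Put $K=-3h+\sum l_i$. Let $\widetilde\Delta$ consist of
$$\alpha_0=h-l_1-l_2-l_3\quad(\text{if }m\ge3),\qquad \alpha_i=l_i-l_{i+1}\quad(1\le i<m).$$
Its diagram is the chain $\alpha_1,\dots,\alpha_{m-1}$, with $\alpha_0$ joined to $\alpha_3$. In types $A$, $D$, $E$ respectively, put
$$C=h,\qquad C=h-l_1,\qquad C=l_m .$$
Finally, let $N=\bbZ K+\bbZ C$, $\Lambda=N^\perp$ and $\Delta=\widetilde\Delta\cap\Lambda$, and let $W$ be generated by the $s_\alpha$ with $\alpha\in\Delta$.

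\begin{lemma}\label{lattice}
{\rm(i)} $\Lambda$ is the negative definite root lattice of $G$, with simple roots $\Delta$, and $L/N$ is the weight lattice $\Lambda_w$.

{\rm(ii)} Every isometry $g$ of $L$ fixing $K$ and $C$ lies in $W$.
\end{lemma}

\begin{proof}
(i) For $m\ge3$, the set $\widetilde\Delta\cup\{l_m\}$ is a basis of $L$, so $\widetilde\Delta$ is a basis of $K^\perp$. The class $C$ is orthogonal to all its members except $\alpha_0$, $\alpha_1$, $\alpha_{m-1}$ respectively. Hence $\Delta$ is a basis of $\Lambda$, with diagram $A_r$, $D_r$, $E_r$. For $m=2$ we have $\Lambda=\bbZ\alpha_1$ directly. Since $L$ is unimodular and $K,C$ are part of a basis, $x\mapsto-(x\cdot\ )$ identifies $L/N$ with $\Hom(\Lambda,\bbZ)=\Lambda_w$.

(ii) The roots are the vectors of square $-2$ in $\Lambda$, so $g$ permutes them. Multiplying by an element of $W$, we may assume $g\Delta=\Delta$. For every $x\in L$ we have $gx-x\in N^\perp=\Lambda$, so $g$ acts trivially on $\Lambda_w/\Lambda$. A nontrivial symmetry of an $ADE$ diagram moves a minuscule weight, and the minuscule weights are distinct modulo $\Lambda$ \cite[Ch.~VI, Plates]{Bourbaki}. So $g$ is the identity on $\Lambda\oplus N$, which has finite index in $L$.
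\end{proof}

We write $R=W\Delta$ for the root system.

\subsection{}
Let $S$ be a smooth projective rational surface containing $\Sigma$ as an anti-canonical curve. For an irreducible curve $\Gamma\ne\Sigma$, adjunction gives
\begin{equation}\label{adj}
\Gamma^2=2p_a(\Gamma)-2+\Gamma\cdot\Sigma\ \ge\ -2 .
\end{equation}
In particular a $(-2)$ curve misses $\Sigma$. A $(-1)$ curve meets $\Sigma$ once, transversally, so $\Sigma$ remains smooth and anti-canonical when that curve is contracted. Any birational morphism $S\to\bbP^2$ is therefore a sequence of blow-ups at points $x_1,x_2,\dots$ of the successive strict transforms of $\Sigma$. We regard the $x_i$ as points of $\Sigma$; they may coincide.

If $Q\subset S$ is a smooth rational curve with $Q^2=d\ge0$, then the sequence
$$0\to\calO_S\to\calO_S(Q)\to\calO_{\bbP^1}(d)\to0$$
and the vanishing of $H^1(\calO_S)$ show that $|Q|$ is base point free of dimension $d+1$. It defines a ruling if $d=0$, and a birational morphism to $\bbP^2$ if $d=1$.

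\begin{definition}
A \emph{configuration} on $S$ is an isometry $\mu:L\to\Pic(S)$ arising from a presentation of $S$ as $m$ successive blow-ups of $\bbP^2$: it sends $h$ to the pull-back of a line, and $l_i$ to the total transform of the $i$-th exceptional curve. Its \emph{period} is the homomorphism
$$u:L\to\Pic(\Sigma),\qquad u(x)=\mu(x)|_\Sigma .$$
On a weak $ADE$ surface, $\mu$ is a \emph{$G$-configuration} if $\mu(C)=C$.
\end{definition}

Note that $\mu(K)=K_S$. The plane cubic $\Sigma$ is embedded by the complete system $|u(h)|$, and the $i$-th centre is $x_i=u(l_i)$. Thus \emph{the period determines $(S,\Sigma,\mu)$ up to isomorphism}.

\begin{lemma}\label{exist}
Every weak $ADE$ surface has a $G$-configuration.
\end{lemma}

\begin{proof}
In type $A$, use the morphism given by $|C|$. In type $D$, take the ruling $|C|$. In type $E$, contract $C$ and take any ruling of the resulting surface. In these two cases, contract $(-1)$ curves in fibres until a Hirzebruch surface $\bbF_e$ is reached. At the last step either component of the reducible fibre may be contracted, and the two choices give consecutive values of $e$. Both are at most $2$ by \eqref{adj}, so one is $1$. Make this choice and contract the negative section. The ruling then has class $h-l_1$, and in type $E$ we have $C=l_m$.
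\end{proof}

\subsection{}
The next lemma is the main geometric step. It makes no assumption of general position.

\begin{lemma}\label{key}
Let $\mu$ be a configuration on $S$ with period $u$, and let $\alpha\in\widetilde\Delta$.

{\rm(i)} If $u(\alpha)=0$, then $u\circ s_\alpha=u$, and $\mu(\alpha)$ is the class of a $(-2)$ curve.

{\rm(ii)} If $u(\alpha)\neq0$, then $\mu\circ s_\alpha$ is a configuration on $S$.
\end{lemma}

\begin{proof}
We identify $L$ with $\Pic(S)$ and write $s=s_\alpha$.

(i) The first claim follows from the formula for $s$. For $\alpha=\alpha_i$ with $i\ge1$ we have $x_i=x_{i+1}$; take the strict transform of the $i$-th exceptional curve. For $\alpha=\alpha_0$, take that of the line cutting $x_1+x_2+x_3$ on $\Sigma$. Once the points named have been blown up, the curve has class $\alpha$ and misses $\Sigma$, so later blow-ups do not affect it.

(ii) For $i\ge1$, this says that blow-ups at the distinct points $x_i,x_{i+1}$ commute. Let $\alpha=\alpha_0$. Since $s$ fixes $l_4,\dots,l_m$, we may forget the later blow-ups and assume $m=3$. For $\{i,j,k\}=\{1,2,3\}$ put
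$$y_k=u(sl_k)=u(h-l_i-l_j)=x_k+u(\alpha)\ne x_k .$$
The class $u(sh)=u(2h)-x_1-x_2-x_3$ has degree $3$, so it contains an effective divisor $Z$ avoiding $y_1,y_2,y_3$. Conics cut out the complete system $|u(2h)|$, so some conic cuts $x_1+x_2+x_3+Z$ on $\Sigma$. If it were a sum of two lines, one of them would cut a divisor containing some $x_i+x_j$, hence equal to $x_i+x_j+y_k$. This is impossible, since $y_k$ does not occur in $x_k+Z$.

The conic is therefore smooth. Its strict transform is a smooth rational curve of class $sh$ and square $1$, and so defines a birational morphism $S\to\bbP^2$. The exceptional classes $e$ of this morphism satisfy $e\cdot sh=0$ and $e^2=e\cdot K=-1$. Hence they are $sl_1,sl_2,sl_3$ in some order, with centres $y_1,y_2,y_3$.

It remains to check the order, which matters only for equal centres. When two centres are equal, the earlier class minus the later one is effective. If $y_i=y_j$ with $i<j$, then $x_i=x_j$, so $sl_i-sl_j=l_i-l_j$ is effective. Its negative is then not effective, and $sl_i$ precedes $sl_j$.
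\end{proof}

\begin{corollary}\label{nodal}
Let $I\subset\widetilde\Delta$, let $W_I$ be generated by the reflections in $I$, and put $R_I=W_I\,I$. Then $u$ vanishes on some element of $R_I$ if and only if $S$ has a $(-2)$ curve with class in $\mu(R_I)$.
\end{corollary}

\begin{proof}
A $(-2)$ curve misses $\Sigma$, so $u$ vanishes on its class. Suppose there is no such curve. By Lemma~\ref{key} and induction on the length of $w\in W_I$, each $\mu\circ w$ is a configuration and $u(w\alpha)\ne0$ for all $\alpha\in I$.
\end{proof}

\section{Flat $G$ bundles and the restriction map}

Two commuting elements of $G$ lie in a common maximal torus \cite{Borel}. This gives the standard description
\begin{equation}\label{flat}
\calM_\Sigma^G=\Hom(\Lambda_w,\Pic^0(\Sigma))/W
\end{equation}
as a projective variety \cite[\S2]{FMW2}. A homomorphism $a$ represents the flat bundle induced from the torus bundle whose line bundle of weight $\lambda$ is $a(\lambda)$.

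Define $u_0:L\to\Pic(\Sigma)$ by $u_0(x)=(-K\cdot x)(0)+(C\cdot x)\tau$, and put
$$P=\{u\in\Hom(L,\Pic(\Sigma))\ :\ \deg u(x)=-K\cdot x\text{ for all }x,\ \ u|_N=u_0|_N\}.$$
The point $u_0$ is fixed by $W$. By Lemma~\ref{lattice}(i), the map $u\mapsto u-u_0$ identifies $P$ equivariantly with the abelian variety in \eqref{flat}. Hence
$$\calM_\Sigma^G=P/W .$$
The \emph{discriminant} is the image of the set of $u$ vanishing on some root in $R$.

A weak $ADE$ surface $S$ has a $G$-configuration by Lemma~\ref{exist}, and its period $u$ lies in $P$ by \eqref{norm}. Two $G$-configurations differ by an isometry fixing $K$ and $C$, which lies in $W$ by Lemma~\ref{lattice}(ii). We obtain a well-defined map
$$\phi:\Sbar\to\calM_\Sigma^G,\qquad \phi(S)=[u].$$
Since $u_0$ vanishes on $\Lambda$, the complex adjoint bundle of $\phi(S)$ is the restriction to $\Sigma$ of $\calO_S^{\oplus r}\oplus\bigoplus_{\alpha\in R}\calO_S(\alpha)$, the Lie algebra bundle of \cite[\S2]{LZ}.

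\section{The correspondence between bundles and surfaces}

For $u\in P$, embed $\Sigma$ in $\bbP^2$ by $|u(h)|$ and blow up the points $u(l_1),\dots,u(l_m)$ of $\Sigma$ in turn. Call the result $S_u$. The class $C$ is represented by a smooth rational curve: the strict transform of a general line in type $A$, that of a general line through the first centre in type $D$, and the last exceptional curve in type $E$. So $S_u$ is a weak $ADE$ surface with a $G$-configuration of period $u$. It is the only one, because the period determines the surface.

\begin{proof}[Proof of Theorem~\ref{main}]
(ii) We claim that $S_{u\circ s_\alpha}\cong S_u$ for $\alpha\in\Delta$. By Lemma~\ref{key}, either $u\circ s_\alpha=u$, or $S_u$ itself has a $G$-configuration of period $u\circ s_\alpha$. The claim follows in both cases. Hence $S_u$ depends only on the $W$-orbit of $u$, and $[u]\mapsto S_u$ is inverse to $\phi$.

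To compare complex structures, consider families over reduced complex spaces $B$. A family is a smooth proper map $f:Y\to B$, with an embedding of $\Sigma\times B$ over $B$ and a line bundle, which make each fibre a weak $ADE$ surface. The sheaf $R^2f_*\bbZ$ is locally constant and $R^2f_*\calO_Y=0$. So, locally on $B$, a $G$-configuration of one fibre extends to isometries $L\to\Pic(Y_b)$ given by line bundles on $Y$. These preserve $K$ and $C$, so they differ from $G$-configurations by elements of $W$. Restriction to $\Sigma\times B$ now shows that $b\mapsto\phi(Y_b)$ is holomorphic.

Conversely, the $S_u$ form a family over $P$: embed $\Sigma\times P$ in a $\bbP^2$-bundle by a Poincar\'e bundle of degree $3$, and blow up $m$ sections in turn. Thus any map from $\Sbar$ to a complex space which is holomorphic on families gives a $W$-invariant holomorphic map on $P$, and so a holomorphic map on $P/W$. This is the universal property of the coarse moduli space.

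(i) By Corollary~\ref{nodal} with $I=\Delta$, the surface $S_u$ lies in $\calS'(\Sigma,G)$ exactly when $[u]$ is off the discriminant. This is a Zariski open condition. Density will follow from that of the smaller set $\calS(\Sigma,G)$.

Let $\widetilde R=\{\beta\in K^\perp:\beta^2=-2\}$. For each $\beta\in\widetilde R$, the subvariety $P_\beta=\{u:u(\beta)=0\}$ is different from $P$. Indeed, if $\beta\notin N$, then $u(\beta)$ is not constant on $P$. If $\beta=aK+bC$, then $-2=b(C\cdot\beta)$, so $u(\beta)=(C\cdot\beta)\tau\neq0$. For $u$ outside all the $P_\beta$, the surface $S_u$ has no $(-2)$ curve, and lies in $\calS(\Sigma,G)$ by \eqref{adj}. Such $u$ are dense by Baire's theorem.

Now let $r\le8$, that is, $m\le9$. Then $\widetilde R=R_{\widetilde\Delta}$: it is a finite root system if $m\le8$, and if $m=9$ it is the set of real roots $\alpha+jK$ of affine $E_8$, with $\alpha$ a root of $E_8$ and $j\in\bbZ$ \cite[Propositions 5.10 and 6.3]{Kac}. By Corollary~\ref{nodal}, $S_u\in\calS(\Sigma,G)$ if and only if $u$ avoids every $P_\beta$. There are only finitely many distinct $P_\beta$, since $u(3K)=0$ when $m=9$. So the condition is Zariski open.

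(iii) The first sentence is Lemma~\ref{exist} and \eqref{adj}. In type $E_r$, the curve $\Sigma\in|-K_X|$ is irreducible of square $9-r>0$, so $-K_X$ is nef and big. A multiple of it is then base point free \cite[Theorem 3.3]{KM}, and the anti-canonical model is the normal surface obtained by contracting the curves orthogonal to $K_X$. Since $K_X^\perp=\Lambda$ is negative definite, \eqref{adj} shows that these are precisely the $(-2)$ curves. A connected contractible union of $(-2)$ curves has an $ADE$ diagram as dual graph, and contracts to the singularity of that type \cite[III.2, III.3, III.7]{BHPV}.
\end{proof}

The proof is complete. The rest of this section explains the form in which the theorem was stated.

\begin{proposition}\label{notopen}
If $r\ge9$, then $\phi(\calS(\Sigma,G))$ has empty interior, even in the classical topology.
\end{proposition}

\begin{proof}
Here $m\ge10$ and the type is $A$ or $D$. Put $\delta=3h-l_1-\dots-l_9$, and start with any $u\in P$. Replace $(x_9,x_{10})$ by $(x_9+t,x_{10}-t)$, with $t$ arbitrarily small, so that the multiples of $u(\delta)$ are dense in $\Pic^0(\Sigma)$. Then replace $(x_2,x_3)$ by $(x_2+t',x_3-t')$. This fixes $u(\delta)$ and adds $2t'$ to $u(\alpha_2)$, so an arbitrarily small $t'$ gives $u(\alpha_2+j\delta)=0$ for some $j\in\bbZ$. Both moves stay in $P$. The class $\alpha_2+j\delta$ is a real root of the affine $E_8$ system with simple roots $\alpha_0,\dots,\alpha_8$. By Corollary~\ref{nodal}, the new surface has a $(-2)$ curve.
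\end{proof}

These moves fix the plane cubic, the first centre and the sum of the centres. So the failure of openness does not come from \eqref{norm}: it occurs equally with the conventions of \cite[\S4]{LZ}.

\begin{remark}\label{conventions}
(i) Restriction gives a bundle on the fixed curve $\Sigma$ only if the embedding of $\Sigma$ and the class $C$ are part of the data. For instance, composing the embedding with $-1$ replaces a flat $SU(3)$ bundle by its dual. A normalization is also necessary. Without one, $u(h)$ and the centres give $r+1$ parameters modulo translation, whereas $\dim\calM_\Sigma^G=r$.

(ii) In \cite{LZ} the period is taken in $\Hom(\Lambda,\Sigma)$, and lifted to $\Hom(\Lambda_w,\Sigma)$ after fixing a torsion point. The isogeny between these varieties has no continuous section unless $G=E_8$. Condition \eqref{norm} makes a lift unnecessary.

(iii) The order of $\tau$ was used only for the first sentence of Theorem~\ref{main}(i). Everything else holds for any $\tau$, including $\tau=0$. That sentence does need a condition: for $\tau=0$ and $G=SU(3)$, the three centres are always collinear, and $\calS(\Sigma,G)$ is empty.
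\end{remark}

\begin{example}
In type $A_r$, condition \eqref{norm} fixes the plane cubic and requires $x_1+\dots+x_m\sim m(0)$, as in \cite{LZ}. Then $\phi(S)=\bigoplus\calO_\Sigma(x_i-(0))$, and $\Sbar=|m(0)|\cong\bbP^r$. In type $E_r$, condition \eqref{norm} fixes the point $C\cap\Sigma$ and requires $-K_X|_\Sigma=(9-r)(0)$, as in \cite{FM}. So $S$ and $X$ determine each other, and $\calS'(\Sigma,G)$ is the classical moduli space of del Pezzo surfaces of degree $9-r$ containing $\Sigma$.
\end{example}

\end{document}
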